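\documentclass[leqno,twoside,11pt]{amsart}

\usepackage{amssymb,esint,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The linear theory for developable shells]
{The optimal range of the linear theory\\ for thin developable shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, in each H\"older class of developable surfaces with positive mean
curvature, the exact range of energy scalings $h^\beta$ for which the linear
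bending theory is the $\Gamma$-limit of three dimensional nonlinear
elasticity. The range is $\beta>2$ in the class $\CC^{2,1}$, it is
$\beta>3-\gamma/2$ in the class $\CC^{2,\gamma}$ with $0<\gamma<1$, and it is
$\beta\geq 3$ in the class $\CC^{1,1}$. For $2<\beta<3-\gamma/2$ we exhibit
convex cylinders of class $\CC^{2,\gamma}$ whose $\Gamma$-limit is a different
theory, in which the rulings cannot twist. \\

\noindent {\sc Keywords.} developable surfaces, thin shells, infinitesimal
isometries, $\Gamma$-convergence

\noindent {\sc Mathematics Subject Classification.} 74K25, 74B20, 49J45
\end{abstract}

\maketitle

\section{Introduction}

The two dimensional model that describes an elastic shell of small thickness
$h$ depends on the order $h^\beta$ of its energy per unit thickness. For
$\beta=2$ it is the nonlinear bending theory \cite{FJMgeo, FJMM}, and for
$\beta\geq4$ it is the von K\'arm\'an or the linear theory \cite{LMP1}. In
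between, the geometry of the mid-surface $S$ matters. The linear bending
energy on infinitesimal isometries is a lower bound for all $\beta>2$ and all
$S$ of class $\CC^{1,1}$ \cite{LMP1}. The question is when it is attained. On
plates it is not, and a further constraint appears \cite{FJMhier}. Lewicka and
Pakzad \cite{LP} proposed a general picture based on infinitesimal isometries
of higher order. The bound is attained on sufficiently regular elliptic
surfaces \cite{LMP2} and on classes of hyperbolic ones \cite{Yao, CY}.

Developable surfaces were treated by Hornung, Lewicka and Pakzad \cite{HLP}.
Their main result, \cite[Theorem 6.2]{HLP}, concerns a surface covered by one
line of curvature chart, with mean curvature bounded away from zero. It states
that if $S$ is of class $\CC^{2N,1}$, then the linear theory is the
$\Gamma$-limit for $\beta>2+2/N$. The proof removes the metric defect one
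order at a time and spends two derivatives on each order. The same scheme was
later applied to prestrained plates \cite{QY}. It needs $\CC^{4,1}$ regularity
to get below $\beta=4$, and $\CC^\infty$ regularity to reach every $\beta>2$.

\medskip

In this paper we replace this relation between regularity and scaling by the
optimal one. In the geometric setting of \cite{HLP}, we prove that the linear
theory is the $\Gamma$-limit in the following ranges:
\begin{center}
\smallskip
\begin{tabular}{l|c|c|c}
class of $S$ & $\CC^{1,1}$ & $\CC^{2,\gamma}$, $0<\gamma<1$ & $\CC^{2,1}$\\
\hline
range & $\beta\geq3$ & $\beta>3-\gamma/2$ & $\beta>2$
\end{tabular}
\smallskip
\end{center}
We also prove that none of them can be enlarged. In particular the threshold
tends to $5/2$ as $\gamma\to1$, and drops to $2$ at $\gamma=1$. Optimality is
shown on convex cylinders whose curvature oscillates like a Weierstrass
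function. For $2<\beta<3-\gamma/2$ we identify their $\Gamma$-limit: it is the
linear bending energy restricted to the infinitesimal isometries that do not
twist the rulings. It was asked in \cite{HLP} whether a surface without flat
regions can have an intermediate theory. These cylinders do, although they
have no flat point at all. At $\beta=3-\gamma/2$ we show that the linear theory
fails, but we do not identify the limit.

The exponent has a simple heuristic explanation. Let $\e=h^{\beta/2-1}$ be the
size of the displacement, and let $\kappa_n$ be the curvature of a cylinder. By
the Gauss equation, a twist of size $\e$ forces the rulings to acquire the
curvature $\e^2/\kappa_n$. Suppose that $\kappa_n$ oscillates with wavelength
$\ell\gg\e$ and amplitude $\ell^\gamma$. The shell can follow this oscillation,
which changes its transversal curvature by $\e^2\ell^{\gamma-2}$. It can also
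ignore it, which stretches the rulings by $\e^2\ell^{\gamma+2}$. The linear
theory requires the first quantity to be $o(\e)$ or the second to be $o(h\e)$.
The worst wavelength is $\ell=h^{1/4}$, and it gives $\beta>3-\gamma/2$. The
main difficulty in the proof of optimality is to exclude that wrinkles along
the rulings provide a cheaper third option.

\medskip

Several of our tools are known. The description of a flat surface by data
along one curve, and of its second fundamental form by a potential, is used in
\cite{Pak, MP, Ho1}. The continuation of infinitesimal bendings of developable
surfaces to exact ones was studied by Hornung \cite{Ho2}, in connection with
the equilibrium equations of plates. Theorem \ref{exact} belongs to this circle
of ideas, and we claim no novelty for its mechanism. The length $h^{1/4}$ is
familiar from Korn inequalities for shells of zero Gaussian curvature
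\cite{GH}. The principal new steps are Theorems \ref{approx} and \ref{twist}.

Section \ref{prelim} fixes the class of surfaces. In section \ref{space} we
describe their infinitesimal isometries and prove a density result, Theorem
\ref{density}. Section \ref{matching} contains the exact and the approximate
matching properties. In section \ref{rough} we bound from below the cost of
twisting a rough cylinder. The main results, Theorems \ref{main} and
\ref{sharp}, are stated and proved in section \ref{gamma}.

\section{Developable surfaces}\label{prelim}

Let $\Gamma\in\CC^{1,1}([0,T],\RR^2)$ have unit speed, normal
$N=(\Gamma')^\perp$ and curvature $\kappa=\Gamma''\cdot N$. Given positive
Lipschitz functions $s^\pm$ on $[0,T]$, put:
\begin{gather*}
M=\{(s,t):\ 0<t<T,\ -s^-(t)<s<s^+(t)\},\\
\Phi(s,t)=\Gamma(t)+sN(t),\qquad J(s,t)=1-s\kappa(t).
\end{gather*}

\begin{definition}\label{adm}
A surface $S=u(\Omega)$ is admissible if $\Omega\subset\RR^2$ is a bounded
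Lipschitz domain, $\Phi:M\to\Omega$ is a bilipschitz homeomorphism, and
$u\in\CC^{1,1}(\overline\Omega,\RR^3)$ is an isometric embedding whose normal
$\vec n=\partial_1u\times\partial_2u$ and second fundamental form
$a=[\vec n\cdot\partial_{ij}u]$ satisfy almost everywhere:
\begin{equation}\label{sff}
a\circ\Phi=\frac{\kappa_n(t)}{J}\,\Gamma'\otimes\Gamma',\qquad
c\leq\kappa_n\leq C,\qquad J\geq c,
\end{equation}
with positive constants $c,C$. It is of class $\CC^{k,\gamma}$ if
$u\in\CC^{k,\gamma}(\overline\Omega,\RR^3)$.
\end{definition}

Up to orientation, the surfaces in \cite[Theorem 6.2]{HLP} are admissible; see
\cite[Section 2]{HLP}. We identify functions on $S$, $\Omega$ and $M$ by means
of $u$ and $\Phi$. The subscripts $s,t$ denote derivatives in $M$. For
$\mathbf a\in\RR^3$, let $[\mathbf a]$ be the matrix of
$v\mapsto\mathbf a\times v$. The frame
$F_0=(\nabla u\,\Gamma',\nabla u\,N,\vec n)\in SO(3)$ depends only on $t$, and:
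$$F_0'=F_0[\mathbf b_0],\qquad \mathbf b_0=(0,-\kappa_n,\kappa).$$

The regularity of $S$ will enter only through $\kappa_n$. We measure it by:
\begin{equation}\label{modulus}
\omega(\ell)=\ell+\sup_{0<d\leq\ell}
\|\kappa_n(\cdot+d)-\kappa_n\|_{L^2(0,T-d)}.
\end{equation}
Always $\omega(\ell)\to0$ as $\ell\to0$, and $\omega(3\ell)\leq3\omega(\ell)$.
If $S$ is of class $\CC^{2,\gamma}$ with $0<\gamma\leq1$, then
$\kappa_n=\mathrm{tr}\,a\circ\Gamma$ belongs to $\CC^{0,\gamma}$ and
$\omega(\ell)\leq C\ell^\gamma$.

For $\varphi\in W^{2,2}(\Omega)$ write $\nabla\varphi=q\Gamma'+pN$. Then
$p=\varphi_s$ and $q=\varphi_t/J$ belong to $W^{1,2}(M)$. In the basis
$(\Gamma',N)$ we have:
\begin{equation}\label{hess}
\nabla^2\varphi=\begin{pmatrix}H_\varphi/J&\sigma_\varphi\\
\sigma_\varphi&p_s\end{pmatrix},\qquad
H_\varphi=q_t-\kappa p,\qquad \sigma_\varphi=q_s,
\end{equation}
and the symmetry of the Hessian reads:
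\begin{equation}\label{symm}
Jq_s=p_t+\kappa q.
\end{equation}
Since $\Omega$ is simply connected, each pair $p,q\in W^{1,2}(M)$ satisfying
\eqref{symm} arises in this way.

\section{Infinitesimal isometries and their density}\label{space}

Let $S$ be admissible. The space $\VV$ of infinitesimal isometries consists of
the fields $V\in W^{2,2}(\Omega,\RR^3)$ such that $\nabla V=A\nabla u$ for some
$A\in W^{1,2}(\Omega,so(3))$. Set:
$$\Xi_j=\vec n\otimes\partial_ju-\partial_ju\otimes\vec n,\qquad j=1,2.$$
The next lemma is a variant of \cite[Theorem 4.1]{HLP} which needs no
derivative of the curvature.

\begin{lemma}\label{potential}
The relation:
\begin{equation}\label{dA}
\partial_iA=\sum_{j}\partial_{ij}\varphi\;\Xi_j,\qquad i=1,2,
\end{equation}
defines an isomorphism between $\VV$ modulo infinitesimal rigid motions and
$\{\varphi\in W^{2,2}(\Omega):\varphi_{ss}=0\}$ modulo affine functions.
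\end{lemma}

\begin{proof}
The field $A\nabla u$ is a gradient if and only if
$(\partial_1A)\partial_2u=(\partial_2A)\partial_1u$. Since $A$ is skew, this
means that $\partial_iA=\sum_jB_{ij}\Xi_j$ with a symmetric $B\in L^2$. Put
$\Xi_0=\partial_1u\otimes\partial_2u-\partial_2u\otimes\partial_1u$. Then
$\partial_i\Xi_1=a_{i2}\Xi_0$ and $\partial_i\Xi_2=-a_{i1}\Xi_0$. Hence, in
$W^{-1,2}$:
$$\partial_2\sum_jB_{1j}\Xi_j-\partial_1\sum_jB_{2j}\Xi_j
=\sum_j(\partial_2B_{1j}-\partial_1B_{2j})\,\Xi_j+(\mathrm{cof}\,a:B)\,\Xi_0.$$
Thus a symmetric $B$ comes from some $A$ exactly when $B=\nabla^2\varphi$ and
$\mathrm{cof}\,a:B=0$. By \eqref{sff} the last condition is $\varphi_{ss}=0$.
Continuity in both directions follows from the Poincar\'e inequality.
\end{proof}

If $\varphi_{ss}=0$, then $p=p(t)$ and \eqref{symm} becomes $(Jq)_s=p'$.
Therefore $q=q_0(t)+s\tau(t)/J$, where $\tau=p'+\kappa q_0$. We call $\tau$ the
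\emph{twist} of $V$. Note that $\sigma_\varphi=\tau/J^2$.

Conversely, let $\alpha\in L^2(0,T)$ and $\tau\in W^{1,2}(0,T)$, and let
$\kappa$ be of class $W^{1,2}$ in a neighborhood of $\mathrm{supp}\,\tau$ in
$[0,T]$. Then:
\begin{equation}\label{data}
\nabla\varphi=P(t)+\frac{s\tau}{J}\Gamma',\qquad P'=\alpha\Gamma'+\tau N
\end{equation}
defines an element of $\VV$ with twist $\tau$ and with
$H_\varphi=\alpha+(s\tau/J)_t$. We call it \emph{regular} if, in addition,
$\alpha$ and $\tau$ are smooth on $[0,T]$.

\begin{theorem}\label{density}
The twist of each $V\in\VV$ belongs to $W^{1,2}(0,T)$. Moreover, $V$ is a limit
in $W^{2,2}$ of regular elements of $\VV$. If $V$ has zero twist, they can be
chosen with zero twist.
\end{theorem}

\begin{proof}
{\bf 1.} Choose distinct $s_1,s_2,s_3$ close to $0$ such that
$q(s_i,\cdot)\in W^{1,2}(0,T)$, and write $J_i=J(s_i,\cdot)$. For $i=2,3$:
$$d_i:=\frac{\tau}{J_1J_i}=\frac{q(s_1,\cdot)-q(s_i,\cdot)}{s_1-s_i}
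\in W^{1,2}(0,T).$$
The continuous functions $d_2,d_3$ are comparable, so they are nonzero on the
same relatively open set $O\subset[0,T]$. On $O$ we have
$d_2/d_3=(1-s_3\kappa)/(1-s_2\kappa)$. This M\"obius function of $\kappa$ has a
smooth inverse on the relevant compact range. Hence
$\kappa\in W^{1,2}_{loc}(O)$. Also, $\tau=J_1J_2d_2$ is continuous on $[0,T]$,
it vanishes exactly off $O$, and:
$$|\tau\kappa'|+|\tau'|\leq C(|d_2'|+|d_3'|)\qquad\mbox{a.e. in }O.$$

\smallskip

{\bf 2.} The truncations $\tau_k=(|\tau|-1/k)_+\,\mathrm{sgn}\,\tau$ have
compact support in $O$. By dominated convergence, $\tau_k$ is a Cauchy sequence
in $W^{1,2}(0,T)$ and $s\tau_k/J$ is a Cauchy sequence in $W^{1,2}(M)$. It
follows that $\tau$, $s\tau/J$ and $q_0=q-s\tau/J$ are of class $W^{1,2}$. So
\eqref{data} holds with $\alpha=q_0'-\kappa p$, and the fields with data
$(\alpha,\tau_k)$ converge to $V$. It remains to approximate $\alpha$ in $L^2$
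and $\tau_k$ in $W^{1,2}$ by smooth functions, keeping the support of the twist
in a fixed compact subset of $O$.
\end{proof}

\section{Exact and approximate matching}\label{matching}

We describe a deformed surface by a map $y\in W^{1,2}(\Omega,\RR^3)$ and a
rotation field $R\in W^{1,2}(\Omega,SO(3))$ with $\nabla y$ close to
$R\nabla u$. Suppose that, as $\e\to0$:
\begin{equation}\label{conv1}
\e^{-1}R^T\nabla R\to\nabla A\quad\mbox{and}\quad
\e^{-1}(\nabla y-R\nabla u)\to0\qquad\mbox{in }L^2.
\end{equation}
Then, after composition with suitable rigid motions:
\begin{equation}\label{conv2}
\e^{-1}(R-\Id)\to A\quad\mbox{and}\quad\e^{-1}(y-u)\to V\qquad
\mbox{in }W^{1,2}.
\end{equation}
Indeed, by the Poincar\'e inequality $R$ is within $C\e$ of a constant
rotation, which we may take to be $\Id$. Then $\nabla R/\e\to\nabla A$, so
$(R-\Id)/\e-A-A_\e\to0$ for some bounded constant matrices $A_\e$. These can be
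taken skew, because $2\,\mathrm{sym}(R-\Id)=-(R-\Id)^T(R-\Id)$. It remains to
multiply $R$ and $y$ by $\exp(-\e A_\e)$ and to translate $y$.

\begin{theorem}\label{exact}
Let $S$ be admissible and $V\in\VV$. Assume that $\kappa_n\in W^{1,2}(0,T)$, or
that $V$ has zero twist. Then there are isometric immersions
$y_\e\in\CC^{1,1}(\overline\Omega,\RR^3)$, with $\nabla y_\e=R_\e\nabla u$, for
which \eqref{conv1} holds and $(y_\e-u)/\e\to V$ in $W^{2,2}$.
\end{theorem}

\begin{proof}
{\bf 1.} By Theorem \ref{density} and a diagonal argument, we may assume that
$V$ is given by \eqref{data} with $\tau=\kappa_n\rho$, where $\alpha,\rho$ are
smooth and $\kappa$ is $W^{1,2}$ near $\mathrm{supp}\,\rho$. Here we used that
$1/\kappa_n\in W^{1,2}$ in the first case, and we take $\rho=0$ in the second.
Extend all data slightly beyond $[0,T]$, keeping these properties.

We tilt the rulings. Put $m_\e=\Gamma'+\e\rho N$ and define $t_\e=t_\e(x)$ by:
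\begin{equation}\label{ruling}
m_\e(t_\e)\cdot(x-\Gamma(t_\e))=0,\qquad x=\Phi(s,t).
\end{equation}
If $\rho(t)=0$, we take $t_\e=t$. Near $\mathrm{supp}\,\rho$ the left hand side
is $\CC^1$ in $(t_\e,x,\e)$, and at $\e=0$, $t_\e=t$ its derivative in $t_\e$
equals $-J\leq-c$. The implicit function theorem gives there a unique solution
close to $t$, of class $\CC^1$ in $(x,\e)$. The two definitions agree, and:
$$\nabla t_\e=\frac{m_\e(t_\e)}{J_\e},\qquad
J_\e=1-m_\e'(t_\e)\cdot(x-\Gamma(t_\e)),\qquad
\partial_\e t_\e|_{\e=0}=\frac{s\rho}{J}.$$

\smallskip

{\bf 2.} Let $P_\e(t)\in\RR^2\subset\RR^3$ and $Q_\e(t)\in SO(3)$ solve:
$$P_\e'=(\kappa_n+\e\alpha)m_\e,\qquad
Q_\e'=Q_\e(e_3\otimes P_\e'-P_\e'\otimes e_3),$$
with $P_\e(0)=0$ and $Q_\e(0)=\Id$. The matrix field:
$$a_\e=\nabla(P_\e\circ t_\e)
=\frac1{J_\e}\big((\kappa_n+\e\alpha)\,m_\e\otimes m_\e\big)\circ t_\e$$
is bounded and symmetric, and $Q=Q_\e\circ t_\e$ satisfies
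$Q^T\partial_iQ=e_3\otimes a_\e e_i-a_\e e_i\otimes e_3$. In particular
$\partial_1(Qe_2)=\partial_2(Qe_1)$. The first two columns of $Q$ thus form the
gradient of an isometric immersion $y_\e\in\CC^{1,1}$. The frame
$(\partial_1u,\partial_2u,\vec n)$ solves the same system with $a$ in place of
$a_\e$. Hence $R_\e=Q(\partial_1u,\partial_2u,\vec n)^T$ satisfies:
\begin{equation}\label{dR}
R_\e^T\partial_iR_\e=\sum_j(a_\e-a)_{ij}\Xi_j.
\end{equation}

\smallskip

{\bf 3.} Off $\mathrm{supp}\,\rho$ we have
$a_\e-a=\e\alpha J^{-1}\Gamma'\otimes\Gamma'$. Near $\mathrm{supp}\,\rho$, the
field $a_\e$ is a smooth function of $\e$, of $x$, and of the values at $t_\e$
of finitely many $W^{1,2}$ functions $f$. For each of them:
$$\frac{f(t_\e)-f(t)}{\e}
=\fint_0^\e f'(t_\lambda)\,\partial_\lambda t_\lambda\dd\lambda
\ \longrightarrow\ f'(t)\frac{s\rho}{J}\qquad\mbox{in }L^2.$$
This is clear when $f'$ is continuous. It follows in general by density,
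because the maps $t\mapsto t_\lambda(s,t)$ are uniformly bilipschitz. So
$(a_\e-a)/\e$ converges in $L^2$. Its limit is the gradient of:
$$\partial_\e(P_\e\circ t_\e)|_{\e=0}
=\int_0^t(\alpha\Gamma'+\tau N)+\frac{s\tau}{J}\Gamma',$$
which is $\nabla^2\varphi$ by \eqref{data}. Now \eqref{dA} and \eqref{dR} give
\eqref{conv1}. The convergence in $W^{2,2}$ follows from \eqref{conv2} and
$\nabla y_\e=R_\e\nabla u$.
\end{proof}

When $\kappa_n$ is less regular, we follow it only down to a length $\ell$.
Its finer oscillations are absorbed by stretching the rulings.

\begin{theorem}\label{approx}
Let $S$ be admissible and let $V\in\VV$ be regular. There are $\delta,C>0$ with
the following property. If $\ell\leq\delta$, $T/\ell\in\mathbb N$ and
$0<\e\leq\delta\ell$, then some $y\in W^{1,2}(\Omega,\RR^3)$ and
$R\in W^{1,2}(\Omega,SO(3))$ satisfy:
$$\|R^T\nabla R-\e\nabla A\|_{L^2}\leq C\e^2\omega(\ell)\,\ell^{-2},\qquad
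\|\nabla y-R\nabla u\|_{L^2}\leq C\e^2\omega(\ell)\,\ell^{2}.$$
\end{theorem}

\begin{proof}
{\bf 1.} Put $\theta=\e/\ell\leq\delta$. Extend $\kappa,\kappa_n,\tau$ by even
reflection at $0$ and $T$. Divide $(0,T)$ into cells $I=(t_I,t_I+\ell)$, and let
$3I$ be the concentric interval of triple length. Call $I$ active if $3I$ meets
$\mathrm{supp}\,\tau$. All corrections below vanish on the other cells. On an
active cell we let $s$ vary in $[-\sup_Is^-,\sup_Is^+]$. For small $\delta$ we
have $\kappa\in W^{1,2}(3I)$, and $J\geq c/2$ for these $s$ and all $t\in3I$.

Write $|f|_I=(\fint_I|f|^2\dd t)^{1/2}$. Bounds on this quantity are meant for
each $s$. For active cells define:
$$o_I=\ell+\ell|\kappa'|_{3I}+\inf_{\lambda\in\RR}|\kappa_n-\lambda|_{3I}.$$
The square of the infimum is at most the mean of
$|\kappa_n(t)-\kappa_n(t')|^2$ over $3I\times3I$. Therefore:
\begin{equation}\label{sum}
o_I\leq C,\qquad\sum_I\ell\,o_I^2\leq C\omega(\ell)^2.
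\end{equation}

Let $\psi$ be the mollification in $t$, at scale $\ell$, of
$\e^2s^2\tau^2/(2J\kappa_n)$. We have $\partial_s^2(s^2/2J)=J^{-3}$. Since
$s^2\tau^2/(2J\kappa_n)$ and its $s$-derivatives are Lipschitz functions of
$(\tau,\kappa,\kappa_n)$, on $I$ we get, for $0\leq i\leq2$ and $1\leq j\leq2$:
\begin{equation}\label{psi}
|\partial_s^i\psi|\leq C\e^2,\qquad
|\partial_s^i\partial_t^j\psi|\leq C\frac{\e^2o_I}{\ell^j},\qquad
\Big|\kappa_n\psi_{ss}-\frac{\e^2\tau^2}{J^3}\Big|_I\leq C\e^2o_I.
\end{equation}

\smallskip

{\bf 2.} Fix $\chi\in\CC_c^\infty(0,1)$ with $\chi\geq0$ and $\int\chi=1$. With
$X=(t-t_I)/\ell$, we set on an active cell:
$$w=\e\varphi+\psi+\big(z_1(s)+Xz_2(s)\big)\chi(X),$$
and $w=\e\varphi$ on the other cells. Using the notation \eqref{hess}, put:
$$\sigma=\sigma_w,\qquad k=\kappa_n+H_w,\qquad E=kw_{ss}-J\sigma^2.$$
Thus $E=J\det(a+\nabla^2w)$ is the defect in the Gauss equation. It vanishes on
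inactive cells. We determine $z=(z_1,z_2)$ by $z(0)=z'(0)=0$ and by the
conditions:
\begin{equation}\label{moments}
\int_IE\dd t=\int_IE\,\xi\dd t=0\quad\mbox{for all }s,\qquad
\mbox{where }\ \xi(s,t)=\frac1\ell\int_{t_I}^tJ.
\end{equation}

Let $Z=|z|+|z'|$. From \eqref{hess} and \eqref{psi}:
\begin{equation}\label{Hsigma}
|H_w-\e H_\varphi|_I\leq C\frac{\e^2o_I+Z}{\ell^2},\qquad
\Big|\sigma-\frac{\e\tau}{J^2}\Big|\leq C\frac{\e^2o_I+Z}{\ell},
\end{equation}
and $|\e H_\varphi|_I\leq C\theta o_I$. As long as $Z\leq\e\ell$, it follows
that $|H_w|_I\leq C\theta$ and $|\sigma|\leq C\e$. Together with \eqref{psi}
this gives:
$$E=k\chi\,(z_1''+Xz_2'')+E_0,\qquad
|E_0|_I=|k\psi_{ss}-J\sigma^2|_I\leq C(\e^2o_I+Z).$$
Neither $k$ nor $E_0$ involves $z''$. The matrix multiplying $z''$ in
\eqref{moments} is $\ell\fint_Ik\chi\,(1,\xi)\otimes(1,X)$. If $k$ is replaced
by $\kappa_n$, the determinant of this mean is:
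$$\frac12\fint_I\fint_I(\kappa_n\chi)(t)\,(\kappa_n\chi)(t')\,
(\xi(t)-\xi(t'))\,(X(t)-X(t'))\dd t\dd t'.$$
It is bounded below because $\kappa_n\geq c$ and $\partial\xi/\partial X=J\geq
c/2$. The term $H_w$ changes the mean by $\mathcal O(\theta)$. So for small
$\delta$, \eqref{moments} is a smooth second order system of ODEs, with
$|z''|\leq C(\e^2o_I+Z)$. Gronwall's inequality gives $Z\leq C\e^2o_I$, which is
less than $\e\ell/2$ for small $\delta$. Hence the solution exists on the whole
range of $s$, and:
\begin{equation}\label{zbound}
Z+|z''|+|E|_I\leq C\e_I,\qquad\mbox{where }\ \e_I=\e^2o_I.
\end{equation}

\smallskip

{\bf 3.} We next define, on each active cell:
\begin{gather*}
\varpi=\int_{t_I}^tE,\qquad g=-\int_{t_I}^tJ\varpi,\\
\tilde\sigma=\frac{m(s)\chi}{J^2},\qquad
\nu=\int_{t_I}^t\Big(\frac{m'(s)\chi}{J}-k\varpi\Big).
\end{gather*}
Here $m(0)=0$, and $m'$ is chosen so that $\nu$ vanishes at $t_I+\ell$. The
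functions $\varpi$ and $g$ will be the geodesic curvature and the stretch of
the rulings. The other two repair the Codazzi equation. By \eqref{moments} all
four vanish at both ends of the cell, so they are globally $W^{1,2}$ in $t$. By
\eqref{zbound}:
\begin{equation}\label{small}
|\varpi|+|\tilde\sigma|\leq C\ell\e_I,\qquad |g|+|\nu|\leq C\ell^2\e_I,\qquad
|\tilde\sigma_t|_I\leq C\e_I.
\end{equation}
With $\sigma^*=\sigma+\tilde\sigma$, consider the fields on $M$:
\begin{gather*}
\mathbf a=(w_{ss}+\nu,\,-\sigma^*,\,-\varpi),\qquad
\mathbf b=(J\sigma^*,\,-k,\,\kappa),\\
\mathbf c=(0,\,1+g,\,0),\qquad\mathbf d=(J,\,0,\,0).
\end{gather*}
Differentiating \eqref{hess} and \eqref{symm} in $s$ gives
$k_s=\sigma_t-\kappa w_{ss}$ and $(J\sigma)_s=w_{sst}+\kappa\sigma$. Also
$(J\tilde\sigma)_s-\kappa\tilde\sigma=m'\chi/J$. Consequently:
\begin{equation*}
\begin{split}
\mathbf K&:=\mathbf b_s-\mathbf a_t+\mathbf a\times\mathbf b
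=\big(0,\ \tilde\sigma_t-J\varpi\sigma^*-\kappa\nu,\
J\tilde\sigma(\sigma+\sigma^*)-k\nu\big),\\
\mathbf T&:=\mathbf d_s-\mathbf c_t+\mathbf a\times\mathbf d
-\mathbf b\times\mathbf c=g\,(\kappa,\,0,\,-J\sigma^*).
\end{split}
\end{equation*}
Since $\e\leq\ell$, the bounds \eqref{psi}, \eqref{zbound} and \eqref{small}
yield:
\begin{equation}\label{KT}
|\mathbf K_2|_I\leq C\e_I,\qquad
|\mathbf K_3|_I+|\mathbf T|_I\leq C\ell^2\e_I,\qquad
|\mathbf a_1|+|\mathbf a_3|\leq C\e^2.
\end{equation}

\smallskip

{\bf 4.} Define $F\in SO(3)$ and $y$ on $\{s=0\}$ by $F_t=F[\mathbf b]$ and
$y_t=F\mathbf d$. Extend them to $M$ by solving:
$$F_s=F[\mathbf a],\qquad y_s=F\mathbf c.$$
The coefficients and the initial data are $W^{1,2}$ in $t$, so
$F,y\in W^{1,2}(M)$. Write $F_t=F[\mathbf b+\mathbf f]$ and
$y_t=F(\mathbf d+\mathbf r)$. The errors $\mathbf f,\mathbf r$ vanish at $s=0$,
and equality of mixed derivatives gives:
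$$\mathbf f_s+\mathbf a\times\mathbf f=-\mathbf K,\qquad
\mathbf r_s+\mathbf a\times\mathbf r=\mathbf f\times\mathbf c-\mathbf T.$$
They vanish on inactive cells. On active ones, $|\partial_s|\mathbf f||\leq
|\mathbf K|$ implies $|\mathbf f|_I\leq C\e_I$. The components
$\mathbf f'=(\mathbf f_1,\mathbf f_3)$ are smaller. Indeed, $\mathbf a_2$ only
rotates them and $\mathbf K_1=0$, so:
$$\big|\partial_s|\mathbf f'|\big|\leq
|\mathbf K_3|+(|\mathbf a_1|+|\mathbf a_3|)\,|\mathbf f_2|.$$
By \eqref{KT} we get $|\mathbf f'|_I\leq C\ell^2\e_I$. The product
$\mathbf f\times\mathbf c$ involves only $\mathbf f'$, and hence
$|\mathbf r|_I\leq C\ell^2\e_I$.

Put $R=FF_0^T$. Then $|y_s-Ru_s|=|g|$ and $|y_t-Ru_t|=|\mathbf r|$, so the
second estimate of the theorem follows from \eqref{sum}. For the first one,
note that:
$$R^TR_s=F_0[\mathbf a]F_0^T,\qquad
R^TR_t=F_0[\mathbf b+\mathbf f-\mathbf b_0]F_0^T,$$
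whereas \eqref{dA} and \eqref{hess} give:
$$A_s=F_0[(0,-\tau/J^2,0)]F_0^T,\qquad A_t=F_0[(\tau/J,-H_\varphi,0)]F_0^T.$$
By \eqref{Hsigma}--\eqref{KT} and $o_I\geq\ell$, we obtain
$|R^T\nabla R-\e\nabla A|_I\leq C\e_I/\ell^2$ on active cells. On the others
the difference is zero. We conclude by \eqref{sum}.
\end{proof}

\section{The cost of twisting a rough cylinder}\label{rough}

In this section $\Gamma(t)=(t,0)$ and $\Omega=(0,1)\times(-1,1)$, so that
$x=(t,s)$, $\kappa=0$ and:
$$u_{tt}=\kappa_n\vec n,\qquad u_{st}=u_{ss}=0,\qquad
V_{st}=\tau\vec n\quad\mbox{for }V\in\VV.$$

\begin{definition}
Let $0<\gamma<1$. An admissible surface of this form is a $\gamma$-rough
cylinder if there are $c_1,c_2>0$ such that:
\begin{equation}\label{osc}
c_1|I|^\gamma\leq\operatorname{osc}_I\kappa_n\leq c_2|I|^\gamma
\qquad\mbox{for all intervals }I\subset[0,1].
\end{equation}
\end{definition}

Such a cylinder is of class $\CC^{2,\gamma}$. An example is given by:
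$$\kappa_n(t)=1+\sum_{k\geq1}b^{-\gamma k}\cos(b^kt)$$
with $b$ large. Indeed, on an interval of length $2\pi b^{-k}$ the $k$th term
oscillates by $2b^{-\gamma k}$. All other terms together oscillate by at most
$\big(\frac{2\pi}{b^{1-\gamma}-1}+\frac{2}{b^\gamma-1}\big)b^{-\gamma k}\leq
b^{-\gamma k}$. Also $1/2\leq\kappa_n\leq3/2$, so the cylinder is embedded and
convex.

\begin{theorem}\label{twist}
Let $S$ be a $\gamma$-rough cylinder and $K>0$. Let $\ell\to0$ along a sequence
and put $\e=K\ell^{2-\gamma}$. Assume that smooth displacements
$w=w^\ell:\overline\Omega\to\RR^3$ satisfy:
$$w/\e\to V\in\VV\quad\mbox{in }W^{1,2},\qquad\|\nabla w\|_{L^\infty}=o(\ell).$$
Let $2G=\nabla(u+w)^T\nabla(u+w)-\Id$, and let $\tau$ be the twist of $V$. Then,
with $c_S>0$ depending only on $S$:
\begin{equation}\label{twistbound}
\liminf_{\ell\to0}\int_\Omega\frac{|\nabla^2w|^2+\ell^{-8}|G|^2}{\e^2}
\ \geq\ c_SK^2\int_0^1\tau^4.
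\end{equation}
\end{theorem}

\begin{proof}
{\bf 1.} We may assume that the integrals converge to a finite limit, and that
the $t$-marginals of the integrands converge weakly to a measure $\mu$ on
$[0,1]$. Fix a closed interval $I\subset[0,1]$ and $\EE>0$ with
$\EE^2>2\mu(I)/|I|$. We shall prove that:
\begin{equation}\label{goal}
K\min_I\tau^2\leq C_S\,\EE.
\end{equation}
Squaring and summing over fine partitions of $[0,1]$ then gives
\eqref{twistbound}, because $\tau$ is continuous. Constants $C_S$ depend only
on $S$. Constants $C$ may depend on anything but $\ell$.

For small $\ell$ there is $t_0=t_0(\ell)$ with $(t_0-\ell,t_0+\ell)\subset I$,
such that the strip $|t-t_0|<\ell$ contributes at most $\ell\EE^2$ to the
integral in \eqref{twistbound}. On this strip we set:
$$t=t_0+\ell X,\qquad w=\e\ell\,U,\qquad G=\e\ell^4g,\qquad
\theta=\e/\ell=K\ell^{1-\gamma}.$$
Let $\|\cdot\|$ be the $L^2$ norm in $(s,X)\in(-1,1)^2$, and put:
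$$\langle\phi\rangle=\|\phi_{XX}\|+\ell\|\phi_{sX}\|+\ell^2\|\phi_{ss}\|.$$
Then $\langle U\rangle\leq3\EE\ell$ and $\|g\|\leq\EE$. For a smooth compactly
supported $\phi$ define:
\begin{equation}\label{N}
\begin{split}
\NN(\phi)&=\int\phi\,\big(U_{XX}\cdot U_{ss}-|U_{sX}|^2\big)\\
&=-\int\phi_s\,(U_s-v)\cdot U_{XX}-\frac12\int\phi_{XX}|U_s-v|^2,
\end{split}
\end{equation}
where $v\in\RR^3$ is any constant. The first form gives
$|\NN(\phi)|\leq C\|\phi\|_{L^\infty}$.

The map $y=u+w$ satisfies, in the sense of distributions:
\begin{gather*}
y_{tt}\cdot y_{ss}-|y_{st}|^2=-(G_{22})_{tt}+2(G_{12})_{st}-(G_{11})_{ss},\\
y_t\cdot y_{ss}=2(G_{12})_s-(G_{22})_t,\qquad y_s\cdot y_{ss}=(G_{22})_s.
\end{gather*}
We have $y_{ss}=w_{ss}$ and $\|\nabla w\|_{L^\infty}\|U_{ss}\|=o(1)$. So after
rescaling these identities give:
\begin{gather}
\Big|\int\kappa_n\vec n\cdot U_{ss}\,\phi+\theta\NN(\phi)\Big|
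\leq2\EE\ell\langle\phi\rangle,\label{normal}\\
\Big|\int\partial_ju\cdot U_{ss}\,\phi\Big|
\leq o(1)\|\phi\|+C\ell^2\langle\phi\rangle,\qquad j=1,2.\label{tangent}
\end{gather}
Let $U^1,U^2,U^3$ be the components of $U$ in the frame $F_0(t_0)$. Put
$k_1=k_2=1$ and $k_3=\kappa_n$. On the strip $|F_0-F_0(t_0)|\leq C\ell$, while
$\|U_{ss}\|\leq C/\ell$. Therefore:
\begin{equation}\label{frozen}
\Big|\int k_jU^j_{ss}\,\phi\Big|
\leq C\big(\|\phi\|+\ell\langle\phi\rangle+|\NN(\phi)|\big),\qquad j=1,2,3.
\end{equation}
In the next three steps we use \eqref{frozen} to compute $\NN$ up to an error
of order $\ell$.

\smallskip

{\bf 2.} Let $\chi$ be the fourth power of a smooth cut-off function, supported
in $(-3/4,3/4)$ and equal to $1$ on $[-1/2,1/2]$. Then
$|(\chi^2)'|+|(\chi^2)''|\leq C\chi^{3/2}$. For each $s$, let $L^j(s,\cdot)$ be
the orthogonal projection of $U^j(s,\cdot)$ onto affine functions in
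$L^2(k_j\chi^2\dd X)$. Write:
$$U=L+\ell D,\qquad L=L_0(s)+XL_1(s),\qquad Z=\ell D_s.$$
The projections commute with $\partial_s$. The Poincar\'e inequality in $X$
gives:
\begin{equation}\label{apriori}
\begin{gathered}
\|D\|+\|D_X\|+\|D_{XX}\|\leq C_S\EE,\\
\|Z\|+\|Z_X\|+\|L_1'\|\leq C,\qquad\|Z_s\|+\|L_{ss}\|\leq C/\ell.
\end{gathered}
\end{equation}

Let $f$ be a component of $L_0$ or $L_1$. Then $f=\int k_jU^j\chi^2l\dd X$ for
some $j$ and some affine function $l(X)$ with bounded coefficients. Apply
\eqref{frozen} to $\phi=\xi(s)\chi^2(X)l(X)$, with $\xi\in\CC_c^\infty(-1,1)$.
Since $\ell^2\|\xi'\|\leq\ell\|\xi\|+\ell^3\|\xi''\|$, we get:
\begin{equation}\label{ode}
\Big|\int f''\xi\Big|\leq C\big(\|\xi\|+\ell^3\|\xi''\|+|\NN(\xi\chi^2l)|\big)
\leq C\big(\|\xi\|_{L^\infty}+\ell^3\|\xi''\|\big).
\end{equation}
Take for $\xi$ the indicator of a subinterval of $[-3/4,3/4]$, mollified at
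scale $\ell^2$. Then $\|\xi''\|\leq C\ell^{-3}$, so the mollification of $f'$
has bounded oscillation on $[-3/4,3/4]$. It differs from $f'$ by at most
$C\ell\|f''\|\leq C$. Choosing $v=L_0'(0)$ and recalling $\|L_1'\|\leq C$, we
conclude that:
\begin{equation}\label{Ls}
U_s-v=(L_s-v)+Z,\qquad|L_s-v|\leq C\quad\mbox{for }|s|\leq3/4.
\end{equation}

\smallskip

{\bf 3.} Put $\zeta=\chi(s)\chi(X)$ and $Y=\|\zeta Z\|$. We claim that:
\begin{equation}\label{Y}
Y^2\leq C\ell.
\end{equation}
This is the estimate that excludes wrinkles. By \eqref{apriori}:
\begin{gather*}
\sup_s\int|\zeta Z|^2\dd X\leq2Y\|(\zeta Z)_s\|\leq CY/\ell,\\
\int\sup_X|\zeta Z|^2\dd s\leq2Y\|(\zeta Z)_X\|\leq CY,\qquad
\|\zeta^{1/2}Z\|^2\leq Y\|Z\|\leq CY.
\end{gather*}
Multiplying the first bound by each of the other two, we find:
\begin{equation}\label{interp}
\|\zeta Z\|_{L^4}^2+\Big\|\int\zeta^{3/2}|Z|^2\dd X\Big\|_{L^2(\mathrm ds)}
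\leq CY\ell^{-1/2}.
\end{equation}

We test \eqref{frozen} with $\phi=\zeta^2D^j$, for which
$\|\phi\|+\ell\|\phi_s\|+\langle\phi\rangle\leq C$. The term containing
$L_{ss}$ vanishes by orthogonality. Hence:
$$\int k_jU^j_{ss}\,\phi=\ell\int k_j\zeta^2D^j_{ss}D^j
=-\frac1\ell\int k_j\zeta^2(Z^j)^2+\mathcal O(\ell).$$
The function $d(s)=\sup_X(|D|+|D_X|)$ is bounded in $L^2$, and:
$$\ell|\phi_s|\leq\zeta^2|Z|+C\ell\zeta d,\qquad
|\phi_{XX}|\leq\zeta^2|D_{XX}|+C\zeta^{3/2}d.$$
We insert these bounds, \eqref{Ls} and $U_{XX}=\ell D_{XX}$ in the second form
of \eqref{N}:
\begin{equation*}
\begin{split}
|\NN(\phi)|&\leq C+C\int\Big(\zeta^2|Z|^2|D_{XX}|
+\ell d\,\zeta|Z||D_{XX}|+d\,\zeta^{3/2}|Z|^2\Big)\\
&\leq C+CY\ell^{-1/2}.
\end{split}
\end{equation*}
Here the first and third terms were estimated by \eqref{interp}, and the second
is at most $C\ell(Y/\ell)^{1/2}\leq C$. Summing over $j$ gives
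$Y^2/\ell\leq C+CY\ell^{-1/2}$, which proves \eqref{Y}.

\smallskip

{\bf 4.} Let $\xi$ be supported in $(-1/2,1/2)$. By \eqref{N}, \eqref{Ls} and
step 3, $|\NN(\xi\chi^2l)|\leq C(\ell^{1/2}\|\xi'\|+\|\xi\|)$. So \eqref{ode}
improves to:
\begin{equation}\label{ode2}
\Big|\int f''\xi\Big|\leq
C\big(\|\xi\|+\ell^{1/2}\|\xi'\|+\ell^3\|\xi''\|\big).
\end{equation}
From now on fix $\xi\in\CC_c^\infty(-1/2,1/2)$ with $\xi\geq0$ and $\int\xi=1$.
Put $\sigma^2=\int\xi|L_1'|^2\dd s$, which is bounded. We claim that for each
fixed $\psi\in\CC_c^\infty(-1/2,1/2)$:
\begin{equation}\label{Nfinal}
\NN\big(\xi(s)\psi(X)\big)=-\sigma^2\int\psi+\mathcal O(\ell).
\end{equation}
The first term in the second form of \eqref{N} is $\mathcal O(\ell)$. In the
other term we expand the square by \eqref{Ls}. The part $|L_s-v|^2$ contributes
exactly $-\sigma^2\int\psi$, and $|Z|^2$ contributes $\mathcal O(\ell)$ by
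\eqref{Y}. The mixed part is:
$$-\ell\int\xi\psi''(L_s-v)\cdot D_s
=\ell\int\xi\psi''L_{ss}\cdot D+\mathcal O(\ell).$$
The last integral is a sum of terms $\int f''\tilde\xi$, with
$\tilde\xi=\xi\int X^i\psi''D^j\dd X$ and $i\in\{0,1\}$. By \eqref{apriori} and
\eqref{Y}:
$$\|\tilde\xi\|\leq C,\qquad\|\tilde\xi'\|\leq C\ell^{-1/2},\qquad
\|\tilde\xi''\|\leq C\ell^{-2}.$$
These terms are bounded by \eqref{ode2}, and \eqref{Nfinal} follows.

\smallskip

{\bf 5.} Let $\bar U=\int U\xi''\dd s$ and $\bar L=\int L\xi''\dd s$. Then
$\|\bar U-\bar L\|\leq C_S\EE\ell$. The function $\bar L$ is affine in $X$, and
it is bounded by \eqref{ode}. Testing \eqref{normal} and \eqref{tangent} with
$\xi\psi$ shows that $\bar L\to0$. Hence $\vec n\cdot\bar L=\bar L^3+o(\ell)$.
Now \eqref{normal} and \eqref{Nfinal} give:
\begin{equation}\label{last}
\Big|\int(\kappa_n\bar L^3-\theta\sigma^2)\,\psi\dd X\Big|
\leq C_{S,\psi}\,\EE\ell+o(\ell).
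\end{equation}
Write $\kappa_n=\kappa_n(t_0)+\ell^\gamma\eta(X)$ and
$\bar L^3=\theta\sigma^2/\kappa_n(t_0)+\lambda(X)$, with $\lambda$ affine.
Since $\theta\ell^\gamma=K\ell$:
\begin{equation}\label{split}
\kappa_n\bar L^3-\theta\sigma^2
=\kappa_n\lambda+\frac{K\ell\sigma^2}{\kappa_n(t_0)}\,\eta.
\end{equation}
The function $\eta$ is bounded. Using $\psi=\xi(X)$ and $\psi=X\xi(X)$ in
\eqref{last}, we obtain $\lambda=\mathcal O(\ell)$. If
$\int\psi=\int X\psi=0$, it follows that
$\int\kappa_n\lambda\psi=\ell^\gamma\int\eta\lambda\psi=o(\ell)$.

Now $\eta$ belongs to the set of functions on $[-1,1]$ which vanish at $0$ and
satisfy the bounds \eqref{osc} on all subintervals. This set is compact in
$\CC^0$. Since $\gamma<1$, none of its elements is affine on $(-1/2,1/2)$. So
there are finitely many $\psi_i\in\CC_c^\infty(-1/2,1/2)$, depending only on
$S$, with $\int\psi_i=\int X\psi_i=0$ and $\max_i|\int\eta\psi_i|\geq1$ on the
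whole set. From \eqref{last} and \eqref{split} we conclude that:
$$K\sigma^2\leq C_S\EE+o(1).$$

It remains to compare $\sigma$ with $\tau$. The functions
$t\mapsto-\e^{-1}\int\xi'w_t\dd s$ are bounded in $W^{1,2}(0,1)$ and converge in
$L^2$ to $\tau\vec n$. Thus they converge uniformly. Since
$w_t/\e=L_1+\ell D_X$, Jensen's inequality gives:
$$\sigma^2\geq\Big|\int\xi L_1'\dd s\Big|^2=\tau(t_0)^2+o(1).$$
This proves \eqref{goal} and the theorem.
\end{proof}

\section{The $\Gamma$-limit results}\label{gamma}

Let $S$ be admissible. For $0<h<h_0$ consider the shell and its energy:
$$S^h=\{p+z\vec n(p):\ p\in S,\ |z|<h/2\},\qquad
E^h(u^h)=\frac1h\int_{S^h}W(\nabla u^h),$$
where $u^h\in W^{1,2}(S^h,\RR^3)$, and $h_0$ is so small that the projection
$\pi(p+z\vec n)=p$ is well defined. The density
$W:\RR^{3\times3}\to[0,\infty]$ vanishes on $SO(3)$, is $\CC^2$ near $SO(3)$,
and satisfies:
$$W(RF)=W(F)\geq c\,\mathrm{dist}^2(F,SO(3))\qquad
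\mbox{for all }R\in SO(3),\ F\in\RR^{3\times3}.$$
Let $\mathcal Q_3(F)=D^2W(\Id)(F,F)$. Let $\mathcal Q_2(p,B)$ be the minimum of
$\mathcal Q_3$ over the matrices that induce the bilinear form $B$ on $T_pS$.
With $\Pi=\nabla\vec n$, the linear bending energy is:
$$\mathcal I(V)=\frac1{24}\int_S
\mathcal Q_2\big(p,(\nabla(A\vec n)-A\Pi)_{tan}\big)\dd p,\qquad V\in\VV.$$

We allow any energy scale $e^h>0$ such that:
\begin{equation}\label{scale}
\e:=\sqrt{e^h}/h\to0\qquad\mbox{as }h\to0.
\end{equation}
To a deformation $u^h$ we associate its mean and its scaled displacement:
$$\bar y^h=\fint_{-h/2}^{h/2}u^h(u+z\vec n)\dd z,\qquad
V^h=\frac{\bar y^h-u}{\e}.$$
We use the following known facts, which rest on the rigidity estimate of
\cite{FJMgeo}.

\begin{theorem}[{\cite[Section 3 and Appendix A]{LMP1}}]\label{liminf}
Assume \eqref{scale} and let $E^h(u^h)/e^h$ be bounded.
\begin{itemize}
\item[(i)] For small $h$ there are $R^h\in W^{1,2}(S,SO(3))$ and $Q^h\in SO(3)$
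such that, with $C$ depending only on $S$ and $W$:
$$\frac1h\int_{S^h}|\nabla u^h-R^h\circ\pi|^2
+h^2\|R^h-Q^h\|^2_{W^{1,2}(S)}\leq CE^h(u^h).$$
\item[(ii)] After composing $u^h$ with rigid motions and passing to a
subsequence, $V^h\to V\in\VV$ in $W^{1,2}$ and
$\liminf E^h(u^h)/e^h\geq\mathcal I(V)$.
\end{itemize}
\end{theorem}

We call $u^h$ a \emph{recovery sequence} for $V\in\VV$ if it has the three
properties obtained in \cite[Theorem 6.2]{HLP}. Namely, the maps
$p+z\vec n\mapsto u^h(p+\frac{h}{h_0}z\vec n)$ converge to $\pi$ in
$W^{1,2}(S^{h_0})$, and:
$$V^h\to V\quad\mbox{in }W^{1,2},\qquad E^h(u^h)/e^h\to\mathcal I(V).$$
If every $V\in\VV$ has one, then $\mathcal I$ is the $\Gamma$-limit of
$E^h/e^h$. Our main results are the next two theorems.

\begin{theorem}\label{main}
Let $S$ be admissible and assume \eqref{scale}. Every $V\in\VV$ has a recovery
sequence, provided that:
\begin{equation}\label{cond}
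\kappa_n\in W^{1,2}(0,T)\qquad\mbox{or}\qquad e^h\,\omega(h^{1/4})^2=o(h^3).
\end{equation}
In particular, this holds in each of the following cases:
\begin{itemize}
\item[(i)] $S$ is of class $\CC^{2,1}$;
\item[(ii)] $S$ is of class $\CC^{2,\gamma}$ with $0<\gamma<1$, and
$e^h=o(h^{3-\gamma/2})$;
\item[(iii)] $S$ is of class $\CC^{1,1}$ and $e^h=\mathcal O(h^3)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{sharp}
Let $S$ be a $\gamma$-rough cylinder and assume \eqref{scale}. Put
$\Lambda=\liminf e^h/h^{3-\gamma/2}\in[0,\infty]$. If $V^h\to V\in\VV$ in
$W^{1,2}$ and the twist $\tau$ of $V$ is not identically zero, then:
\begin{equation}\label{quartic}
\liminf_{h\to0}\frac{E^h(u^h)}{e^h}\geq c\,\Lambda\int_0^1\tau^4,
\end{equation}
where $c>0$ depends only on $S$ and $W$. Consequently:
\begin{itemize}
\item[(i)] all $V\in\VV$ have recovery sequences if and only if
$e^h=o(h^{3-\gamma/2})$;
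\item[(ii)] if $\Lambda=\infty$, then the $\Gamma$-limit of $E^h/e^h$ equals
$\mathcal I(V)$ for $V\in\VV$ with zero twist, and $+\infty$ otherwise.
\end{itemize}
\end{theorem}

Thus case (ii) of Theorem \ref{main} is optimal. Letting $\gamma\to0$ shows
that the exponent $3$ in case (iii) is optimal as well, even among surfaces of
class $\CC^2$.

Both proofs use mollification up to the boundary. Since $\Omega$ is Lipschitz,
there is a smooth vector field $\eta$ such that
$\overline{B(x+r\eta(x),r)}\subset\Omega$ for all $x\in\overline\Omega$ and
small $r$. Let $f_r(x)$ be the mean of $f$ over this ball against a standard
mollifier. Then $\nabla f_r=(\nabla f)_r(\Id+r\nabla\eta)$, and the usual bounds
hold:
\begin{gather*}
\|f_r\|_{L^2}+r\|\nabla f_r\|_{L^2}\leq C\|f\|_{L^2},\qquad
\|f_r\|_{L^\infty}\leq Cr^{-2/p}\|f\|_{L^p},\\
\|f_r-f\|_{L^2}\leq Cr\|\nabla f\|_{L^2}.
\end{gather*}
Suppose that $\|R-\Id\|_{W^{1,2}}\leq\delta$ and
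$\|\nabla y-R\nabla u\|_{L^2}\leq\delta'$. Put $w=(y-u)_r$ and
$\Delta=\nabla(u+w)-R_r\nabla u$. Since $\nabla u$ is Lipschitz, we have
$|\Delta|\leq C(r|R-\Id|+|\nabla y-R\nabla u|)_r$. Therefore:
\begin{equation}\label{moll}
\|\Delta\|_{L^2}+r\|\Delta\|_{L^\infty}+r\|\nabla^2w\|_{L^2}
\leq C(r\delta+\delta').
\end{equation}
For the last term we used $\nabla(y-u)=(R-\Id)\nabla u+(\nabla y-R\nabla u)$.

\begin{lemma}\label{lift}
Assume \eqref{scale} and let $V\in\VV$. Suppose that $y=y^h$ and $R=R^h$
satisfy \eqref{conv1} and $\|\nabla y-R\nabla u\|_{L^2}=o(h\e)$. Then $V$ has a
recovery sequence.
\end{lemma}

\begin{proof}
We may assume \eqref{conv2}. Take $r=h\sqrt\e$ and a Lipschitz field
$d:\Omega\to\RR^3$. With $\Theta(x,z)=u(x)+z\vec n(x)$, we use the ansatz of
\cite{FJMM} in the mollified form:
$$u^h\circ\Theta=u+w+zR_r\vec n+\frac{z^2}2\e d,\qquad w=(y-u)_r.$$
Its gradient is:
$$\nabla u^h=R_r+\Big(\Delta+z(\nabla R_r)\vec n+\frac{z^2}2\e\nabla d,\ \
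z\e d\Big)(\nabla\Theta)^{-1}.$$
By the Poincar\'e inequality on discs,
$\mathrm{dist}(R_r,SO(3))\leq C\|\nabla R\|_{L^2}\leq C\e$. By \eqref{moll} and
the bounds before it, $|\Delta|+h|\nabla R_r|\leq C\sqrt\e$. So $\nabla u^h$ is
uniformly close to $SO(3)$, and $W(\nabla u^h)\leq C|R^T\nabla u^h-\Id|^2$.

Moreover, $\|\Delta\|_{L^2}+\|R_r-R\|_{L^2}=o(h\e)$ and
$\nabla R_r/\e\to\nabla A$ in $L^2$. In the variable $\hat z=z/h$ we thus have,
in $L^2(\Omega\times(-1/2,1/2))$:
$$\frac{R^T\nabla u^h-\Id}{h\e}\to\hat z\,B_d,\qquad
B_d=\sum_i(\partial_iA)\vec n\otimes\partial_iu+d\otimes\vec n.$$
Frame indifference, Taylor's formula and Vitali's convergence theorem give
$E^h(u^h)/e^h\to\frac1{24}\int_\Omega\mathcal Q_3(B_d)$. The other two required
convergences follow from \eqref{conv2} and the formula for $u^h$. Finally,
$\frac1{24}\int\mathcal Q_3(B_d)=\mathcal I(V)$ for the pointwise minimizer $d$.
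This $d$ is linear in $\nabla A$ and so lies in $L^2$. We approximate it by
Lipschitz fields and take a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\kappa_n\in W^{1,2}$, apply Theorem \ref{exact} and Lemma \ref{lift}.

Assume the second condition in \eqref{cond}. The functional $\mathcal I$ is
continuous in $W^{2,2}$, so by Theorem \ref{density} and a diagonal argument we
may take $V$ regular. Let $\ell=T/\lceil Th^{-1/4}\rceil$. Then $\ell^4/h\to1$
and $\e\omega(\ell)=o(\ell^2)$. Since $\omega(\ell)\geq\ell$, also $\e=o(\ell)$.
Theorem \ref{approx} now provides $y,R$ with:
$$\|R^T\nabla R-\e\nabla A\|_{L^2}=o(\e),\qquad
\|\nabla y-R\nabla u\|_{L^2}=o(\e\ell^4)=o(h\e),$$
and Lemma \ref{lift} applies. Cases (i)--(iii) follow from the remarks after
\eqref{modulus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
{\bf 1.} To prove \eqref{quartic} we may assume that $\Lambda>0$ and that
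$E^h(u^h)/e^h$ has a finite limit. Let $R=R^h$ and $Q^h$ be as in Theorem
\ref{liminf} (i). Averaging over the thickness gives:
$$\|R-Q^h\|_{W^{1,2}}\leq\delta,\qquad
\|\nabla\bar y^h-R\nabla u\|_{L^2}\leq h\delta,\qquad
\delta=\frac{C\sqrt{E^h(u^h)}}{h},$$
with $C=C(S,W)$. Note that $\delta=\mathcal O(\e)$. Since $V^h$ is bounded in
$W^{1,2}$, we have $Q^h=\Id+\mathcal O(\e)$. Along a subsequence, replacing
$u^h$ by $(Q^h)^Tu^h$ changes $V$ by an infinitesimal rigid motion. This affects
neither $\tau$ nor $\mathcal I(V)$, so we assume $Q^h=\Id$.

Fix $K>0$ with $K^2<\Lambda$ and define $\ell$ by $\e=K\ell^{2-\gamma}$. For
small $h$ we have $\e\geq Kh^{(2-\gamma)/4}$, and so $r:=\ell^4\geq h$. Put
$w=(\bar y^h-u)_r$. Then $w/\e\to V$ in $W^{1,2}$, and \eqref{moll} gives:
$$\|\nabla^2w\|_{L^2}+\ell^{-4}\|\nabla(u+w)-R\nabla u\|_{L^2}\leq C\delta.$$
If $p>8/(1-\gamma)$, then by the Sobolev embedding:
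$$\|\nabla w\|_{L^\infty}\leq C\|R_r-\Id\|_{L^\infty}+\|\Delta\|_{L^\infty}
\leq C_p\,\delta\,\ell^{-8/p}=o(\ell).$$
In particular the strain of $u+w$ satisfies
$|G|\leq C|\nabla(u+w)-R\nabla u|$. The integral in \eqref{twistbound} is
therefore at most $C\delta^2/\e^2\leq CE^h(u^h)/e^h$, with $C=C(S,W)$. We apply
Theorem \ref{twist} and let $K^2\to\Lambda$ to obtain \eqref{quartic}.

\smallskip

{\bf 2.} If $e^h=o(h^{3-\gamma/2})$, then Theorem \ref{main} applies. Otherwise
$\Lambda>0$ along a subsequence. Let $V$ be given by \eqref{data} with
$\alpha=0$ and $\tau=1$. For large $\lambda$ we have
$c\Lambda\lambda^4>\lambda^2\mathcal I(V)=\mathcal I(\lambda V)$, so $\lambda V$
has no recovery sequence. This proves (i).

If $\Lambda=\infty$, then by \eqref{quartic} every limit of a sequence with
bounded scaled energy has zero twist. The lower bound $\mathcal I(V)$ comes
from Theorem \ref{liminf}. Every $V$ with zero twist has a recovery sequence,
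by Theorem \ref{exact} and Lemma \ref{lift}. This proves (ii).
\end{proof}

\begin{remark}
Condition \eqref{cond} also covers classes outside the H\"older scale. Let
$e^h=h^\beta$. If $\kappa_n\in W^{\gamma,2}(0,T)$ with $0<\gamma<1$, then
$\omega(\ell)=o(\ell^\gamma)$, and the linear theory holds for
$\beta\geq3-\gamma/2$. If $\kappa_n$ has bounded variation, for instance if it
is piecewise Lipschitz with finitely many jumps, then
$\omega(\ell)\leq C\ell^{1/2}$, and the linear theory holds for $\beta>11/4$.
\end{remark}

\end{document}
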